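# $C^{1,1}$ geodesics for arbitrary convex Hessian constraints and for degenerate endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K$ be any convex, unitarily invariant, elliptic set of Hermitian matrices. We prove that on a compact Hermitian manifold the weak geodesic between two strictly $\mathcal K$-admissible $C^{2,1}$ potentials is $C^{1,1}$. This was known on Kähler manifolds for sets defined by right-Noetherian polynomials. For semialgebraic $\mathcal K$, in particular for $k$-positive and Kähler potentials, we also allow arbitrary weakly admissible $C^{1,1}$ endpoints. The geodesic then has bounded spatial Hessian and satisfies $U_{tt}\le C/(t(1-t))$. No integrable weight can replace this one, even for smooth endpoints.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, and let $\chi$ be a smooth real $(1,1)$-form. Neither form need be closed. Let $\mathbb H$ be the space of Hermitian $n\times n$ matrices.

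A *constraint* is a closed convex set $\emptyset\ne\mathcal K\subsetneq\mathbb H$ that is invariant under unitary conjugation and under adding nonnegative matrices. Examples are the closed Gårding cones $\overline\Gamma_k$. With $\chi=\omega$ they define the $k$-positive potentials.

Write $A_\varphi$ for the matrix of $\chi+i\partial\bar\partial\varphi$ in a unitary frame. A continuous $\varphi$ is *admissible* if $A_\phi\in\mathcal K$ wherever a $C^2$ function $\phi$ touches $\varphi$ from above. For $\varphi\in C^{1,1}$ this means $A_\varphi\in\mathcal K$ almost everywhere. A $C^2$ function is *strictly admissible* if $A_\varphi\in\operatorname{int}\mathcal K$ everywhere. We always assume that a smooth strictly admissible function exists.

For a function $\phi$ on $X\times(0,1)$ put
$$\mathbf B_\phi=\begin{pmatrix}A_\phi&b\\ b^*&\phi_{tt}\end{pmatrix},\qquad b=\partial_X\phi_t .$$
Let $\mathcal C$ be the closure of the set of block matrices $\begin{pmatrix}A&b\\ b^*&c\end{pmatrix}$ with $c>0$ and $A-bb^*/c\in\mathcal K$.

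A *subgeodesic* is a bounded upper semicontinuous function $w$ on $X\times[0,1]$ such that $\mathbf B_\phi\in\mathcal C$ wherever $\phi$ touches $w$ from above at an interior point. All such tests have $\phi_{tt}\ge0$, so $w$ is convex in $t$. The *weak geodesic* $U$ joining $\varphi_0$ and $\varphi_1$ is the supremum of all subgeodesics with $w(\cdot,j)\le\varphi_j$ for $j=0,1$. The geodesic equation is $\mathbf B_U\in\partial\mathcal C$. For $\overline\Gamma_k$ these are the definitions of [J, §6].

### Known results

For smooth strictly admissible endpoints on a Kähler manifold, $U\in C^{1,1}(X\times[0,1])$ in the following cases.

* $\mathcal K=\overline\Gamma_n$: Chu–Tosatti–Weinkove [CTW], after Chen [Ch]. In general $U$ is not $C^2$ [DL].
* $\mathcal K=\overline\Gamma_1$: Chu [Chu].
* $\mathcal K=\overline\Gamma_k$: Jin [J, Theorem 1.1].
* $\mathcal K$ is the closed admissible component of a right-Noetherian polynomial $\sum c_j\sigma_j$, and $\chi$ is closed: Ghosh–Jin–Wang–Xu [GJWX, Theorem 1.1], after Chen–Ghosh–Nie [CGN].

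The last result is the most general one I know. Its polynomials are affine in each eigenvalue.

For degenerate endpoints and $\mathcal K=\overline\Gamma_n$, He [He] bounded the spatial Laplacian of $U$. Berman [B1] bounded the spatial real Hessian when the class is integral. These estimates do not include $U_{tt}$.

### New results

Call an endpoint *regular* if it is strictly admissible and of class $C^{2,1}$.

**Theorem 1.** *Let $\mathcal K$ be a constraint, and let $\varphi_0,\varphi_1\in C^{1,1}(X)$ be admissible. Consider the following three cases.*

* *(a) Both endpoints are regular. Put $m(t)=1$.*
* *(b) The endpoint $\varphi_0$ is regular. Put $m(t)=1-t$.*
* *(c) The set $\mathcal K$ is semialgebraic. Put $m(t)=t(1-t)$.*

*In each case $U$ is Lipschitz on $X\times[0,1]$, attains its boundary values, and belongs to $C^{1,1}_{\rm loc}(X\times(0,1))$. It solves the geodesic equation almost everywhere, and*
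$$\sup_{0\le t\le1}\|U(\cdot,t)\|_{C^{1,1}(X)}\le C,\qquad |\nabla_XU_t|^2+|U_{tt}|\le \frac{C}{m(t)}\quad\text{a.e.}$$
*The constant depends only on $(X,\omega,\chi,\mathcal K)$ and on the $C^{1,1}$ norms of the endpoints. In (a) and (b) it also depends, for each regular endpoint, on its $C^{2,1}$ norm and on the distance from $A_{\varphi_j}$ to $\partial\mathcal K$.*

Case (a) contains the four $C^{1,1}$ statements listed above, and it needs no algebraic structure and no Kähler condition. Case (c) covers every constraint in [J] and [GJWX], and others such as the $p$-plurisubharmonic cones. To my knowledge its bound on $U_{tt}$ is new even for Kähler potentials. I do not know whether (c) holds without semialgebraicity.

**Theorem 2.** *Let $1\le k\le n$, $\mathcal K=\overline\Gamma_k$ and $\chi=\omega$. On a flat torus there are $C^\infty$ admissible endpoints for which $U_t(\cdot,0)$ is discontinuous. Consequently, $1/m$ in Theorem 1(c) cannot be replaced by an integrable function of $t$.*

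Now let $\omega=\chi$ be Kähler and $\mathcal K=\overline\Gamma_k$. Put $\mu_\varphi=(\omega+i\partial\bar\partial\varphi)^k\wedge\omega^{n-k}$. Let $d_2$ be the path distance of the metric $\int_X\dot\varphi^2\mu_\varphi$ on the space $\mathcal H_k$ of smooth strictly admissible potentials.

**Corollary 3.** *The distance $d_2$ extends, by continuity in the uniform norm, to a metric on the set $\mathcal H_k^{1,1}$ of admissible $C^{1,1}$ potentials. Weak geodesics with endpoints in $\mathcal H_k^{1,1}$ stay in $\mathcal H_k^{1,1}$ and are minimizing geodesics of constant speed.*

For $k=n$ and an integral class, the corollary follows from [B1, Da].

### Method

We estimate the Legendre transform of $U$ in $t$, as in [DR, J], and we approximate it by Berman's exponential penalization [B2]. The main tool is to test the Hessian along a rotating vector field, so that all third derivatives cancel. This is in the spirit of Krylov's quasiderivatives [Kr] and of [ITW]. It gives a short proof of an estimate of Hou–Ma–Wu and Chu–McCleerey type [HMW, CM], and it also gives the mixed estimate.

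Case (c) uses two further ingredients. One is a matrix inequality proved by o-minimality. The other is the Gaussian isoperimetric profile, used as a weight in a gradient bound, as in [BL].

## 2. The penalized equation

### The operators

Define
$$F_0(A)=\max\{c: A-c\mathbf 1\in\mathcal K\}.$$
This function is finite, concave, invariant and monotone, and $F_0(A+c\mathbf 1)=F_0(A)+c$. Hence it is $1$-Lipschitz. We have $\mathcal K=\{F_0\ge0\}$ and $\operatorname{int}\mathcal K=\{F_0>0\}$. Averaging over the unitary group gives
$$F_0(A)\le F_0(0)+\tfrac1n\operatorname{tr}A. \tag{2.1}$$

Let $\vartheta$ be the probability density on $\mathbb H$ proportional to $(1-|Y|^2)_+^{11}$, where $|\cdot|$ is the Hilbert–Schmidt norm. Put
$$\Phi(A,\epsilon)=\int F_0(A+\epsilon Y)\,\vartheta(Y)\,dY,\qquad F=\Phi(\cdot,1/\beta),$$
where $\beta$ is a large parameter. The function $\Phi$ is Lipschitz and jointly concave in $(A,\epsilon)$, and it is $C^{10}$ for $\epsilon>0$. The function $F$ is invariant, and
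$$F(A+c\mathbf 1)=F(A)+c,\qquad |F-F_0|\le1/\beta,\qquad |D^2F|\le C\beta .$$

Write $Q=DF(A)$ and $\mathcal B=-D^2F(A)\ge0$. Then $Q\ge0$, $\operatorname{tr}Q=1$ and $\mathcal B(\mathbf 1,\cdot)=0$.

In fact $Q>0$. If $Qe=0$ with $e\ne0$, then $DF_0$ annihilates $e$ almost everywhere in a ball around $A$. By invariance, for each unitary $V$ near $\mathbf 1$ it annihilates $Ve$ almost everywhere in a smaller ball. Finitely many such vectors span $\mathbb C^n$, which contradicts $\operatorname{tr}DF_0=1$.

After absorbing a smooth strictly admissible function into $\chi$, we may assume that the zero potential satisfies $F_0(A_0)\ge2\eta$ for some $\eta\in(0,1]$. Thus $F(A_0)\ge\eta$ for large $\beta$. We study the equation
$$F(A_u)=E,\qquad E:=e^{\beta(u-h)},\qquad\text{on }X. \tag{2.2}$$
Here $h$ and $u$ may depend on a real parameter $s$. Let $L$ be the linearization of $u\mapsto F(A_u)$. It involves no $s$-derivatives. Concavity gives
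$$L(\varphi-u)\ge F(A_\varphi)-E,\qquad\text{and in particular}\qquad Lu\le E-\eta. \tag{2.3}$$
Constants $C,c$ never depend on $\beta$.

### Notation at a point

We identify a form $i\alpha_{j\bar k}dz^j\wedge d\bar z^k$ with the Hermitian form $4\alpha_{j\bar k}e^j\bar e^k$. Then $\omega$ gives a metric $|e|_z^2=e^*G(z)e$, and $i\partial\bar\partial f$ gives a matrix $f_{\mathbb C}$ with
$$e^*f_{\mathbb C}e=D^2f(e,e)+D^2f(ie,ie).$$
We use the unitary frame $G^{-1/2}$, so that $u_{\mathbb C}=T(A_u-A_0)T$ with $T=G^{1/2}$. Real spatial gradients are regarded as vectors in $\mathbb C^n$.

Let $N=\nabla^2u$ be the symmetrized real Hessian of the Chern connection:
$$N(e,e)=D^2u(e,e)-Du(\Psi_z(e,e)).$$
The Christoffel term $\Psi_z$ is complex quadratic in $e$. Around any given point we can therefore choose holomorphic coordinates with $G(0)=\mathbf 1$ and $\Psi_0=0$. These charts can be chosen with uniform bounds.

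Let $e_j$ be a unitary eigenbasis of $Q$ at the origin, with eigenvalues $q_j$. At the origin,
$$Lf=\operatorname{tr}(Qf_{\mathbb C})=\sum_jq_j\big(D^2f(e_j,e_j)+D^2f(ie_j,ie_j)\big).$$
For a vector $y$ and a matrix $Y$ put
$$|y|_Q=|Q^{1/2}y|,\qquad \|Y\|_Q=|YQ^{1/2}|,\qquad \mathcal N^2=\sum_jq_j\big(|Ne_j|^2+|N(ie_j)|^2\big).$$
Then $Lg(f)=g'Lf+g''|\nabla f|_Q^2$. Writing $A=A_u$, we also have
$$|\operatorname{tr}(QY_1^*Y_2)|\le\|Y_1\|_Q\|Y_2\|_Q,\qquad \|Y_1Y_2\|_Q\le|Y_1|\,\|Y_2\|_Q,\qquad \|A\|_Q\le C(1+\mathcal N). \tag{2.4}$$

### A second variation inequality

Let $u(x,s)$ be a $C^4$ solution of (2.2). Fix a unit vector $v\in\mathbb C^n$ and a number $\sigma\in\mathbb R$, and put $\Pi=\mathbf 1-vv^*$. Primes on $A,T,E,h$ denote derivatives at $r=0$ along the line $r\mapsto(rv,s+r\sigma)$.

For an arbitrary complex matrix $\Xi$ define
$$\xi(z)=v+(\Xi-T')z,\qquad H(z)=N(\xi,\xi)+2\sigma\, du_s(\xi)+\sigma^2u_{ss}.$$

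**Lemma 4.** *There are a constant $C_0=C_0(X,\omega,\chi)$ and a vector $\tau$, independent of $\Xi$ and with $|\tau|\le C_0$, such that at $z=0$*
$$\nabla\log|\xi|=\Xi^*v+\tau,\qquad L\log|\xi|\le4\|\Pi\Xi\|_Q^2+C_0, \tag{2.5}$$
$$LH\ge\mathcal T-C_0(1+\|\Xi\|_Q)(1+\|\Xi\|_Q+\mathcal N+|\nabla u|), \tag{2.6}$$
*where*
$$\mathcal T=\operatorname{tr}(QA'')+4\operatorname{Re}\operatorname{tr}(QA'\Xi)+2\operatorname{tr}(Q\Xi^*A\Xi).$$
*If $\Xi^*=-\Xi$, then*
$$LH\ge E''-C_0(1+\|\Xi\|_Q)\big((1+|\Xi|)(1+\mathcal N)+|\nabla u|\big). \tag{2.7}$$

*Proof.* Write $G=\mathbf 1+\Omega+\Omega^*+O(|z|^2)$ with $\Omega$ complex linear in $z$. The map $\zeta=(\mathbf 1+\Omega)\xi$ is holomorphic. Its differential at $0$ is $\Xi+Y$, where $Y$ is bounded and independent of $\Xi$.

The function $\log|\xi|_z-\log|\zeta|$ has zero gradient at $0$, and its Hessian there is bounded independently of $\Xi$. Moreover
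$$\nabla\log|\zeta|=(\Xi+Y)^*v,\qquad L\log|\zeta|=2\|\Pi(\Xi+Y)\|_Q^2 .$$
This proves (2.5).

Next,
$$H(z)=\partial_r^2\big|_{r=0}\,u(z+r\xi(z),s+r\sigma)-Du(\Psi_z(\xi,\xi)).$$
When $L$ acts on the last term at $0$, at least one derivative must fall on $\Psi$. The result is therefore bounded by $C\mathcal N+C|\nabla u|(1+\|\Xi\|_Q)$.

The map $z\mapsto z+r\xi(z)$ is complex affine. So at $z=0$
$$L\big[u(z+r\xi(z),s+r\sigma)\big]=\operatorname{tr}(QS^*\hat AS),$$
where $\hat A=(A_u-A_0)(rv,s+r\sigma)$ and $S=T(rv)(\mathbf 1+r(\Xi-T'))$. At $r=0$ we have
$$S=\mathbf 1,\qquad S'=\Xi,\qquad S''=T''+2T'(\Xi-T').$$
In particular $\|S''\|_Q\le C(1+\|\Xi\|_Q)$. The second $r$-derivative of the trace is
$$\operatorname{tr}(Q\hat A'')+4\operatorname{Re}\operatorname{tr}(Q\hat A'\Xi)+2\operatorname{tr}(Q\Xi^*\hat A\Xi)+2\operatorname{Re}\operatorname{tr}(Q\hat AS'').$$
Since $A_0$ is bounded in $C^2$, (2.4) gives (2.6).

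If $\Xi$ is skew-Hermitian, invariance gives $F(e^{-r\Xi}A(r)e^{r\Xi})=E(r)$ along the line. Differentiating twice and using concavity, we get
$$E''\le\mathcal T+2\operatorname{Re}\operatorname{tr}(QA\Xi^2)\le\mathcal T+2\|A\|_Q\,|\Xi|\,\|\Xi\|_Q .$$
With (2.6) this proves (2.7). ∎

For a vector $y$ we will use the skew-Hermitian matrix $\Xi_y=yv^*-vy^*$. It satisfies $|\Xi_y|\le2|y|$ and
$$\Xi_y^*v+y=(y^*v)v,\qquad \|\Pi\Xi_y\|_Q\le|y||v|_Q,\qquad \|\Xi_y\|_Q\le|y||v|_Q+|y|_Q. \tag{2.8}$$

## 3. Spatial estimates

**Proposition 5.** *For every $M$ there are $\beta_0$ and $C$ with the following property. Let $\beta\ge\beta_0$, and let $h\in C^{10}(X)$ satisfy $|h|+|\nabla h|\le M$ and $\nabla^2h\le M$. Then (2.2) has a unique solution $u\in C^{4}(X)$, and $\|u\|_{C^2}+\sup E\le C$.*

*Proof.* We first prove the estimates for a given solution. Evaluating (2.2) at the extrema of $u$ gives $|u|\le C$. Evaluating it at the maximum of $u-h$ gives $E\le C$. By (2.1), $\operatorname{tr}N\ge-C$.

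*Step 1: $|N|\le CK$, where $K=1+\sup|\nabla u|^2$.* It suffices to bound $N$ from above. Put
$$\psi=au-u^2-\alpha|\nabla u|^2/K,$$
where $\alpha\in(0,1]$ and $a\ge4\sup|u|$ will be chosen below. In this step $C$ is independent of $a$ and $\alpha$, while $C_a$ may depend on $a$.

Maximize $e^{-2\psi}N(v,v)$ over the unit tangent bundle. At the maximum, $Nv=\Lambda v$. Since $\psi$ is bounded, it suffices to exclude $\Lambda\ge RK$ for one large constant $R\ge2M+1$. Assume $\Lambda\ge RK$, and put
$$Y=1+\mathcal N^2/K+|\nabla u|_Q^2 .$$

Apply Lemma 4 with $\sigma=0$ and $\Xi=\Xi_y$, where $y=(a-2u)\nabla u+\tau$. The eigenvector equation gives $|v|_Q\le\mathcal N/\Lambda$. Also $|y|\le C_a\sqrt K$. Hence
$$|y||v|_Q\le C_a\sqrt Y/R,\qquad \|\Xi\|_Q\le C_a\sqrt Y .$$
Since $E''\ge\beta E(\Lambda-M)$, inequality (2.7) gives
$$LH/\Lambda\ge\tfrac12\beta E-C_aY/R. \tag{3.1}$$

Put $\ell=\psi+\log|\xi|$. The function $e^{-2\ell}H$ has a maximum at $0$, so
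$$LH/\Lambda\le2L\ell+4|\nabla\ell|_Q^2. \tag{3.2}$$
By (2.5) and (2.8), $\nabla\ell=(y^*v)v-\alpha K^{-1}\nabla|\nabla u|^2$. Therefore
$$|\nabla\ell|_Q^2\le C_aY/R^2+C\alpha^2(1+\mathcal N^2/K).$$

Differentiating (2.2) in a constant unit direction $e$ gives
$$L\partial_eu=\partial_eE+O(1+\mathcal N). \tag{3.3}$$
Since $\nabla E=\beta E(\nabla u-\nabla h)$, it follows that
$$L|\nabla u|^2\ge2\mathcal N^2-C\sqrt K\,\mathcal N-CK+2\langle\nabla u,\nabla E\rangle\ge\mathcal N^2-CK-C\beta E .$$
Together with (2.3), (2.5) and (2.8), this bounds the right side of (3.2) by
$$(4a+C\alpha\beta)E-a\eta+C-4|\nabla u|_Q^2-(2\alpha-C\alpha^2)\mathcal N^2/K+C_aY/R^2 .$$

Choose $\alpha$ with $C\alpha\le1/4$. Then choose $a$ with $a\eta\ge C+1$, and take $\beta\ge16a$. Comparison with (3.1) gives $\alpha Y\le C_aY/R$. This is false for large $R$.

*Step 2: $K\le C$.* We use the blow-up argument of [DK] and the following Liouville theorem of Székelyhidi [Sz, Theorem 20].

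> Let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive orthant. Let $w$ be bounded and Lipschitz on $\mathbb C^n$. Suppose that the complex Hessian of every upper test of $w$ has eigenvalue vector in $\overline\Gamma$, and that no lower test has eigenvalue vector in $\Gamma$. Then $w$ is constant.

The limit $F_\infty(A)=\lim_{r\to\infty}F_0(rA)/r$ exists locally uniformly, because $F_0$ is concave and Lipschitz. The set $\{F_\infty>0\}$ defines a cone $\Gamma$ as above, with closure $\{F_\infty\ge0\}$.

Suppose that $K_j\to\infty$ along a sequence of solutions $u_j$. Center the coordinates at a maximum point of $|\nabla u_j|$, and put $w_j(z)=u_j(z/\sqrt{K_j})$. By Step 1 the $w_j$ are bounded in $C^2_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a bounded Lipschitz function $w$ with $|\nabla w(0)|=1$.

Now $F_0(A_{u_j})$ is bounded, and $K_j^{-1}A_{u_j}-(w_j)_{\mathbb C}\to0$ locally uniformly. Hence $F_\infty((w_j)_{\mathbb C})\to0$ locally uniformly, and $w$ is a viscosity solution of $F_\infty(w_{\mathbb C})=0$. This contradicts the Liouville theorem.

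*Step 3: existence.* For $h_0=-\beta^{-1}\log F(A_0)$, the function $u=0$ is a solution. Since $|D^2F|\le C\beta$, the function $h_0$ is uniformly bounded in $C^2$. So the estimates hold along the segment from $h_0$ to $h$.

The linearization $L-\beta E$ is invertible. For fixed $\beta$ the equation is concave, and it is uniformly elliptic on bounded sets of matrices. The Evans–Krylov and Schauder estimates [GT, Chapter 17] complete the continuity method. Uniqueness follows from the maximum principle. ∎

## 4. An inequality for semialgebraic constraints

This section is used only in case (c).

**Lemma 6.** *Let $\mathcal K$ be semialgebraic, and let $R,\gamma>0$. There is a constant $C$ such that*
$$|QDv|\le(\gamma+C|v|_Q)\,\|\Pi D\|_Q+C\,\mathcal B(D,D)^{1/2} \tag{4.1}$$
*for all $\beta\ge1$, all $|A|\le R$, all unit vectors $v$, and all $D\in\mathbb H$ with $\operatorname{tr}(QD)=0$.*

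*Proof.* We use the following facts.

* Parameter integrals of semialgebraic functions are definable in the structure $\mathbb R_{\rm an,exp}$ [ClM]. This structure is o-minimal [DM]. Hence $\Phi$ and its derivatives are definable.
* A definable family of nonempty sets has a definable selection [vdD].
* A definable real function on $(0,1)$ is $C^1$, monotone and of constant sign near $0$ [vdD]. If it is bounded, it therefore has a limit at $0$, and its derivative is integrable near $0$.

Suppose that (4.1) fails for every $C$. For $\theta\in(0,1)$ choose, definably in $\theta$, data $(\epsilon=1/\beta,A,v,D)$ that violate it with $C=1/\theta$. By homogeneity and invariance we may require $|QDv|=1$ and $Q=\operatorname{diag}(q_i)$. Then
$$\|\Pi D\|_Q\le1/\gamma,\qquad |v|_Q\|\Pi D\|_Q\le\theta,\qquad \mathcal B(D,D)\le\theta^2. \tag{4.2}$$
Put $S=DQ$. Dots denote $\theta$-derivatives, and limits are taken as $\theta\to0$.

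*An integrable quantity.* Let $\zeta=(A,\epsilon)$. The Cauchy–Schwarz inequality for the nonnegative form $-D^2\Phi$ gives
$$|\operatorname{tr}(\dot QD)|=\big|D^2\Phi\big(\dot\zeta,(D,0)\big)\big|\le\mathcal B(D,D)^{1/2}\,\Big|\tfrac{d}{d\theta}\nabla\Phi(\zeta)\Big|^{1/2}|\dot\zeta|^{1/2}.$$
Both $\zeta$ and $\nabla\Phi(\zeta)$ are bounded and definable. Hence
$$\operatorname{tr}(\dot QD)=\sum_iS_{ii}\,\frac{\dot q_i}{q_i}\quad\text{is integrable near }0. \tag{4.3}$$

*The limit of $S$.* For skew-Hermitian $P$, invariance gives
$$\mathcal B([P,A],Y)=-\operatorname{tr}([P,Q]Y)\qquad\text{for all }Y\in\mathbb H .$$
Taking $Y=[P,A]$ gives $\mathcal B([P,A],[P,A])\le4R|P|^2$. Taking $Y=D$ and using Cauchy–Schwarz then gives $|[Q,D]|\le2\sqrt R\,\theta$.

Since $|S^*v|=1$ and $|\Pi S|\le1/\gamma$, the matrix $S$ is bounded. So $v\to v_0$ and $S\to S_0$, where $S_0$ is Hermitian and trace-free, and $|S_0v_0|=1$. Moreover
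$$|\Pi Sv|\le\|\Pi D\|_Q|v|_Q\to0 .$$
After replacing $D$ by $-D$ if necessary, we get $S_0v_0=v_0$.

If $|v|_Q$ had a positive limit, (4.2) would give $\Pi S\to0$. Then $S_0=v_0v_0^*$, which is not trace-free. Therefore $|v|_Q\to0$.

*The diagonal of $S$.* Put $w=Dv$, so that $Qw\to v_0$. From $D=vw^*+\Pi D$ and (4.2) we get
$$D_{il}=v_i\bar w_l+O(q_l^{-1/2}). \tag{4.4}$$
In particular $S_{ii}\to|(v_0)_i|^2$ whenever $q_i\to0$.

Fix $j$ with $(v_0)_j\ne0$. Then $q_j\to0$ and $q_jw_j/v_j\to1$. If $q_i\le q_j$, then (4.4) and $D_{ij}=\overline{D_{ji}}$ give $\bar w_i=\bar v_iw_j/v_j+O(q_i^{-1/2})$. Hence
$$S_{ii}=q_i|v_i|^2\operatorname{Re}(w_j/v_j)+O(\sqrt{q_i})\ge-C\sqrt{q_i}.$$

*The contradiction.* Integrate the sum in (4.3) over $[\theta,\theta_0]$, with $\theta_0$ small and fixed. Indices with $\lim q_i>0$ contribute a bounded amount. The other indices have $\dot q_i\ge0$, and they contribute as follows.

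* An index $i\ne j$ with $q_i\le q_j$ contributes at least $-C\int\dot q_i/\sqrt{q_i}\ge-C$.
* An index with $q_i>q_j$ contributes at least $-o(|\log q_i|)\ge-o(|\log q_j|)$.
* The index $j$ contributes $(|(v_0)_j|^2+o(1))\,|\log q_j|$.

The total tends to $+\infty$, which contradicts (4.3). ∎

## 5. The mixed estimate

In Sections 5 and 6 we replace the endpoints by smooth approximations that converge uniformly as $\beta\to\infty$. Their $C^2$ norms are bounded by a fixed $M$. The approximations need not be admissible. For a regular endpoint we choose them bounded in $C^3$ and with $F(A_{\varphi_j})\ge\eta$, after decreasing $\eta$.

For $|s|\le s_*:=2M+1$ put
$$h(x,s)=-\beta^{-1}\log\big(e^{-\beta\varphi_0}+e^{-\beta(\varphi_1-s)}\big).$$
This is a concave increasing function of $(\varphi_0,\varphi_1-s)$ whose two partial derivatives sum to $1$. So $|h|+|\nabla h|\le C$. In the notation of Lemma 4, $h''\le M$ for every $\sigma$.

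Proposition 5 gives solutions $u(\cdot,s)$ with $\|u(\cdot,s)\|_{C^2}+E\le C$. By Schauder theory and the implicit function theorem, $u$ is $C^4$ in $(x,s)$. Write
$$E=E_0+E_1,\qquad E_j=e^{\beta(u-\varphi_j+js)},$$
$$t=-u_s,\qquad p=\nabla u_s=-\nabla t,\qquad W=-u_{ss}.$$
The function $t$ will become the time variable. Differentiating (2.2) in $s$ and using concavity, we get
$$Lt=\beta\sum_{j=0}^1E_j(t-j),\qquad LW\le\beta EW-\beta^2\sum_{j=0}^1E_j(t-j)^2. \tag{5.1}$$
The maximum principle gives $0<t<1$ and $W>0$. All maximum principle arguments in Sections 5 and 6 take place on $X$, with $s$ fixed and $\beta$ large.

We use two weights on $[0,1]$. The first is $I_1(t)=\sqrt{t(1-t)}$. The second is the Gaussian profile $I_2=\mathsf P'\circ\mathsf P^{-1}$, where $\mathsf P$ is the standard normal distribution function. Both are concave, vanish at $0$ and $1$, are at most $1$, and satisfy $I|I''|\ge1$. In addition,
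$$(I_1')^2\le I_1|I_1''|,\qquad\text{and}\qquad I_2(t)^2\sim2t^2\log(1/t)\ \text{ as }t\to0 .$$

**Proposition 7.** *Let $I=I_1$, or let $I=I_2$ and assume that $\mathcal K$ is semialgebraic. Then for large $\beta$*
$$|p|^2\le C\big(W+I(t)^2+\beta^{-1}\big).$$

*Proof.* Put
$$\delta=\beta^{-1/2},\qquad J=I(t)+\delta,\qquad a=(C_0+9)/\eta .$$
For a tangent vector $\xi\ne0$ let $\rho=e^{a(u-\min u)}|\xi|$. Define
$$\lambda=\sup\frac{N(\xi,\xi)+2\sigma\langle p,\xi\rangle-\sigma^2W}{\rho^2+2\sigma\rho J},$$
where the supremum is over $x\in X$, $\xi\ne0$ and $\sigma\ge0$.

It suffices to bound $\lambda$ from above. Indeed, the choice $\xi=p/|p|$ and $\sigma=W^{-1/2}$ then gives $|p|\le C(\sqrt W+J)$.

Assume that $\lambda\ge2M+1$ is large. Since $W>0$, the supremum is attained, say at $(v,\sigma)$ with $|v|=1$. At that point put
$$\Theta=\lambda(\rho^2+2\sigma\rho J),\qquad \mu=\lambda(\rho^2+\sigma\rho J),\qquad \mathcal G=\lambda\sigma\rho|I''|\,|p|_Q^2 .$$
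Then $\lambda\le\mu\le\Theta\le2\mu$. Variation in $\xi$ gives $\mu v=Nv+\sigma p$. Since $\mu\ge\lambda\sigma\rho J$, $\rho\ge1$ and $1/J\le|I''|$, we obtain
$$\Theta|v|_Q^2\le\frac{4(C+\sigma^2|p|_Q^2)}{\mu}\le C+4\lambda^{-2}\mathcal G. \tag{5.2}$$

Extend $v$ to the field $\xi(z)$ of Lemma 4, so that $H(0)=\Theta$. Put $\ell=\log\rho$ and $y=a\nabla u+\tau$. Then $\nabla\ell=\Xi^*v+y$, and $|y|\le C_*$ for a uniform constant $C_*$. Note also that
$$E''\ge\beta E(\Theta-M)+(E')^2/E. \tag{5.3}$$

We claim that $\Xi$ can be chosen so that
$$LH\ge\beta E(\Theta-M)-C,\qquad \|\Pi\Xi\|_Q^2\le2+C|v|_Q^2, \tag{5.4}$$
$$|\nabla\ell|_Q\le C|v|_Q,\qquad |I'|\,|\nabla\ell|_Q\le C(I|I''|)^{1/2}|v|_Q. \tag{5.5}$$

If $I=I_1$, take $\Xi=\Xi_y$. The claim follows from (2.7), (2.8) and (5.3).

If $I=I_2$, apply Lemma 6 to $D=A'-E'\mathbf 1$ with $\gamma=1/C_*$. Take
$$\Xi=-vy^*+r\,\Pi D,$$
where $r\ge0$ is determined by $r\|\Pi D\|_Q=(\gamma+C|v|_Q)|y|$, with the constant $C$ of (4.1). If $\Pi D=0$, take $r=0$.

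Then $\nabla\ell=0$, so (5.5) holds. Also $\|\Pi\Xi\|_Q\le1+C|v|_Q$ and $\|\Xi\|_Q\le C$. By (4.1),
$$\operatorname{Re}\operatorname{tr}(QD\Xi)=-\operatorname{Re}(y^*QDv)+r\|\Pi D\|_Q^2\ge-C\,\mathcal B(D,D)^{1/2}.$$
Differentiating (2.2) twice gives $\operatorname{tr}(QA'')=E''+\mathcal B(D,D)$. So (2.6) yields
$$LH\ge E''+\mathcal B(D,D)-C\,\mathcal B(D,D)^{1/2}-C|E'|-C .$$
By (5.3) and $E\le C$, this implies (5.4). The claim is proved.

The function $H-\lambda(\rho^2+2\sigma\rho J)$ has a local maximum at $z=0$. Concavity of $I$ gives $I'(t)(t-j)\le I(t)$ for $j=0,1$. So (5.1) gives
$$LJ\le I''|p|_Q^2+\beta EI .$$
Therefore
$$LH\le2\mu L\ell+4\Theta|\nabla\ell|_Q^2+4\lambda\sigma\rho|I'|\,|\nabla\ell|_Q|p|_Q-2\mathcal G+2\lambda\sigma\rho I\beta E .$$
By (2.3), (2.5) and (5.4), we have $L\ell\le aE-1+C|v|_Q^2$. By (5.5), the second and third terms together are at most $\mathcal G+C\Theta|v|_Q^2$. For large $\lambda$, (5.2) now gives
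$$LH\le2aE\Theta-\Theta+C+2\lambda\sigma\rho I\beta E .$$
Combining this with (5.4), we find
$$\Theta\le C+E\big[2a\Theta-\beta(\lambda\rho^2+2\lambda\sigma\rho\delta-M)\big].$$
Since $\lambda\ge2M$ and $J\le2$, the expression in round brackets is at least $\delta\Theta/2$. So the square bracket is nonpositive once $\sqrt\beta\ge4a$. Hence $\lambda\le\Theta\le C$. ∎

## 6. Lower bounds for $W$

**Proposition 8.** *If $\mathcal K$ is semialgebraic, then $W\ge c\min(t,1-t)$ for large $\beta$.*

*Proof.* Let $C_1$ be the constant of Proposition 7 for $I_2$, and put $a=3C_1/\eta$. The key fact is that
$$\int_0^{1/2}\frac{t\,dt}{I_2(t)^2}=\infty .$$
A concave function $g$ with $g(0)=g(1)=0$ satisfies $g(\frac12)=\frac12\int_0^1\min(t,1-t)|g''|\,dt$. So we can fix such a $g\in C^\infty[0,1]$, independent of $\beta$ and $s$, with
$$|g''|\le I_2^{-2},\qquad g(\tfrac12)\ge2+a\operatorname{osc}u .$$
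Choose $c>0$ with $c\,\max g\cdot\max|g''|\le1/2$, and put
$$f=g(t)-a(u-\min u)-W/c .$$

Suppose that $\max f>1$. At a maximum point we have $W<c\max g$ and $g(t)>1$. The latter gives $\min(t,1-t)\ge t_1$ for a fixed $t_1>0$. Proposition 7 gives $|g''||p|^2\le2C_1$ for large $\beta$. By (2.3) and (5.1),
$$0\ge Lf\ge-2C_1+a\eta+E\big(\beta^2t_1^2/c-C\beta\big)>0 .$$
This contradiction shows that $f\le1$. Hence $W\ge c$ on $\{t=\frac12\}$.

Suppose next that $2ct-W$ has a positive maximum on $\{t\le\frac12\}$. It is attained at a point where $t<\frac12$. There (5.1) gives, for $\beta>8c$,
$$0\ge L(2ct-W)\ge\beta E(2ct-W)+\beta E_1(\beta/4-2c)>0 .$$
Thus $W\ge2ct$ on $\{t\le\frac12\}$. The region $\{t\ge\frac12\}$ is symmetric. ∎

**Proposition 9.** *Let $\mathcal K$ be arbitrary, and let $\varphi_0$ be regular. Then for large $\beta$*
$$W\ge c(1-t)-Ce^{-\beta^{1/4}t}.$$

*Proof.* Put $\phi=\varphi_0-u$. Then $E_0=e^{-\beta\phi}$, so $\phi\ge-C/\beta$. By (2.3), $L\phi\ge\eta-E$.

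We first show that
$$|\nabla\phi|\le C(t+\beta^{-1}). \tag{6.1}$$
Consider a positive maximum of $f=|\nabla\phi|+a\phi-a_1t$, where $a$ and $a_1$ are constants to be chosen. Choose a unit vector $e$ with $\partial_e\phi=|\nabla\phi|$ at that point. The function $\partial_e\phi/|e|_z$ touches $|\nabla\phi|$ from below. By (3.3) and the $C^3$ bound on $\varphi_0$,
$$L(\partial_e\phi/|e|_z)\ge-C+\beta E_0|\nabla\phi|-C\beta E_1 .$$
Using (5.1), we obtain
$$0\ge a\eta-C+E_0(\beta f+a\log E_0-a)+E_1\big(\beta a_1(1-t)-C\beta-a\big).$$

Take $a\eta=C+1$. Then take $a_1$ so large that $f>0$ forces $t\le\frac12$, and that the last term is nonnegative. Minimizing over $E_0>0$ gives $1\le ae^{-\beta f/a}$. Thus $f\le C/\beta$, which proves (6.1).

Now put $\kappa=\beta^{1/4}$ and $\tilde E=E_0e^{-\kappa t}$. For $c\in(0,1]$ consider
$$f=c\big(\tfrac\eta2(1-t)-\tilde E\big)-W .$$
At a positive maximum of $f$ we have $\tilde E<1-t$ and $W<1$. Proposition 7 then gives $|p|\le C$. By (6.1),
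$$|\beta\nabla\phi+\kappa\nabla t|^2\le C_2(\beta^2t^2+\kappa^2),$$
with $C_2$ independent of $c$. Hence
$$L\tilde E\le\tilde E\big[\beta(E-\eta)+\kappa\beta E_1(1-t)+C_2(\beta^2t^2+\kappa^2)\big].$$
Choose $c$ with $cC_2\le\frac12$. Then (5.1) gives
$$\beta^{-1}Lf\ge Ef+E_0\Big[c\eta\big(e^{-\kappa t}-\tfrac12\big)+\tfrac12\beta t^2-\frac{\kappa^2}{2\beta}\Big]+E_1(1-t)^2(\beta-\kappa).$$
We have $e^{-\kappa t}\ge1-\kappa t$ and $\kappa t\le\frac12\beta t^2+\kappa^2/(2\beta)$. So the square bracket is at least $c\eta/2-\beta^{-1/2}$. Therefore $Lf>0$ for large $\beta$, which is a contradiction. Hence $f\le0$, and the proposition follows from $E_0\le C$. ∎

## 7. Proof of Theorem 1

From now on $\varphi_0,\varphi_1$ are again the original endpoints.

**The limit of $u$.** The functions $u$ are uniformly Lipschitz on $X\times[-s_*,s_*]$. Let $Z$ be a uniform limit along a sequence $\beta\to\infty$. Since $F_0(A_u)\ge-1/\beta$, each $Z(\cdot,s)$ is admissible. Since $E\le C$, we have $Z\le\min(\varphi_0,\varphi_1-s)$.

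Let $\psi\le\min(\varphi_0,\varphi_1-s)$ be admissible, and let $\theta\in(0,1)$. At a maximum of $(1-\theta)\psi-u(\cdot,s)$, concavity of $F_0$ gives $F_0(A_u)\ge2\theta\eta$. For large $\beta$ we then have $E\ge\theta\eta$, and so $u\ge\psi-o(1)$ at that point. Letting $\beta\to\infty$ and then $\theta\to0$, we get $\psi\le Z(\cdot,s)$. Thus
$$Z(\cdot,s)\ \text{is the largest admissible function below}\ \min(\varphi_0,\varphi_1-s). \tag{7.1}$$
In particular $Z=\varphi_0$ for $s\le-2M$, and $Z=\varphi_1-s$ for $s\ge2M$.

**The estimates.** For $t\in[0,1]$ put
$$U_\beta(x,t)=\max_{|s|\le s_*}\big(u(x,s)+st\big),\qquad U_\infty(x,t)=\max_{|s|\le s_*}\big(Z(x,s)+st\big).$$
Then $U_\beta\to U_\infty$ uniformly, $U_\infty$ is Lipschitz, and $U_\infty(\cdot,j)=\varphi_j$. By concavity in $s$, we have $-u_s(\cdot,-s_*)\to0$ and $-u_s(\cdot,s_*)\to1$ uniformly.

Fix $\epsilon>0$. For $t\in[\epsilon,1-\epsilon]$ and large $\beta$, the maximum defining $U_\beta$ is attained at the unique $s$ with $-u_s=t$. Consequently
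$$\partial_tU_\beta=s,\qquad \partial_t^2U_\beta=\frac1W,\qquad \nabla\partial_tU_\beta=\frac pW,\qquad \nabla^2U_\beta=N+\frac{p\otimes p}{W}. \tag{7.2}$$
In particular, the Schur complement $A-bb^*/c$ of $\mathbf B_{U_\beta}$ is $A_u$.

In this range, for $\beta\ge\beta(\epsilon)$, we have $W\ge c\,m(t)$ with $c$ independent of $\epsilon$. In case (c) this is Proposition 8. In case (b) it is Proposition 9. In case (a) we apply Proposition 9 at both endpoints.

Since $m\ge I_1^2$, Proposition 7 gives $|p|^2\le CW$ there. By (7.2), $U_\infty$ satisfies all the estimates of Theorem 1.

**Identification of the limit.** The Schur complement is monotone and concave in the matrix order. Hence the closed set $\mathcal C$ is stable under adding nonnegative matrices. On compact subsets of $X\times(0,1)$ we have $\mathbf B_{U_\beta}+\beta^{-1}\operatorname{diag}(\mathbf 1,0)\in\mathcal C$ for large $\beta$. So $U_\infty$ is a subgeodesic, and $U_\infty\le U$.

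Conversely, let $w$ be a subgeodesic with $w(\cdot,j)\le\varphi_j$. For $\theta\in(0,1)$ put
$$w_\theta=(1-\theta)w+\theta(t^2-M-1).$$
Then $w_\theta\le U_\infty$ at $t=0,1$. Suppose that $\max(w_\theta-U_\infty)>0$. Then there is $\epsilon>0$ such that, for large $\beta$, the function $w_\theta-U_\beta$ attains its maximum at a point $(x_0,t_0)$ with $t_0\in[2\epsilon,1-2\epsilon]$. At this point
$$\mathbf B_{U_\beta}\in(1-\theta)\,\mathcal C+\theta\operatorname{diag}(A_0,2).$$
Let $s_0=\partial_tU_\beta(x_0,t_0)$. Concavity of the Schur complement gives $F_0(A_u)\ge2\theta\eta$ at $(x_0,s_0)$. Hence, for large $\beta$,
$$E(x_0,s_0)\ge\theta\eta. \tag{7.3}$$

On the other hand, $w(x_0,\cdot)$ is convex. Maximality therefore gives
$$U_\beta(x_0,t)\ge U_\beta(x_0,t_0)+s_0(t-t_0)+\theta(t-t_0)^2 .$$
It follows that $s_-:=\partial_tU_\beta(x_0,t_0-\epsilon)\le s_0-\theta\epsilon$. On $[s_-,s_0]$ we have $\partial_s\log E_0=\beta u_s\le-\beta\epsilon$. Thus
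$$E_0(x_0,s_0)\le Ce^{-\beta\theta\epsilon^2}.$$
The same bound holds for $E_1$, using $t_0+\epsilon$. This contradicts (7.3) for large $\beta$. Letting $\theta\to0$ gives $w\le U_\infty$. Hence $U=U_\infty$.

Finally, no function $\phi$ touching $U$ from below at an interior point can have $\mathbf B_\phi\in\operatorname{int}\mathcal C$ there. Otherwise, in a small coordinate ball centered at that point, we could replace $U$ by $\max(U,\phi+\epsilon_1-\epsilon_2|(z,t)|^2)$ with $0<\epsilon_1\ll\epsilon_2\ll1$. This would be a larger subgeodesic. So $\mathbf B_U\in\partial\mathcal C$ at every point of twice differentiability. ∎

## 8. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $\Sigma$ be a flat torus of complex dimension one, and let $X=\Sigma^n$. Normalize the flat metric so that, for a function $\varphi$ of $z_1=x+iy$, the eigenvalues of $A_\varphi$ are $(1+\Delta\varphi,1,\dots,1)$. Such a function is admissible exactly when $n/k+\Delta\varphi\ge0$.

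Write $r=|z_1|$. Choose $f\in C^\infty(\Sigma)$ with $f(0)=0$, with $f<0$ elsewhere, and with
$$f=-e^{-1/r}\big(2+\cos(y/r^3)\big)\quad\text{near }0 .$$
Near $0$ the function $a=r^6e^{1/r}\Delta f$ is bounded, and each of its derivatives grows at most like a power of $1/r$. Along $y=0$ we have $a\to1$ as $r\to0$.

Take $\zeta\in C^\infty(\mathbb R)$ with $\zeta(a)\ge\max(0,-a)$ and $\zeta=0$ on $[\frac12,\infty)$. Then $\nu=r^{-6}e^{-1/r}\zeta(a)$ is smooth near $0$. Glue it to a large constant by a cutoff. This gives $\nu\in C^\infty(\Sigma)$ with $\nu\ge0$ and $\nu+\Delta f\ge0$. Moreover, $\nu$ vanishes on a connected open set $O$ that contains a segment $\{y=0,\ 0<x<x_0\}$.

Multiply $f$ and $\nu$ by one positive constant so that $\nu$ has mean $n/k$. Solve $n/k+\Delta\varphi_0=\nu$, and put $\varphi_1=\varphi_0+f$. Both endpoints are smooth and admissible. By translation invariance, $U$ and $Z$ depend on the point of $X$ only through $z_1$.

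Let $\dot U=U_t(\cdot,0)$. By convexity in $t$, the function $\dot U$ is upper semicontinuous and $\dot U\le f$. Legendre duality gives $Z=\min_t(U-st)$. Hence
$$\{\dot U\ge s\}=\{Z(\cdot,s)=\varphi_0\}. \tag{8.1}$$

For $s<0$ this set is nonempty. Otherwise, for small $\theta>0$, the admissible function $(1-\theta)Z+\theta(\varphi_1-s)$ would lie below $\min(\varphi_0,\varphi_1-s)$. By (7.1) this would force $\varphi_1-s\le Z\le\varphi_0$, which fails at $0$. Thus $\max\dot U=0$. Since $\dot U\le f$, we conclude that $\dot U(0)=0$.

On $O$ the function $Z(\cdot,s)-\varphi_0$ is nonpositive and subharmonic. So it vanishes either everywhere or nowhere on $O$. By (8.1), $\dot U$ is constant on $O$. The constant is negative because $\dot U\le f$. Since $0\in\overline O$, the function $\dot U$ is discontinuous.

If $U_{tt}$ were bounded by an integrable function of $t$, the continuous functions $U_t(\cdot,t)$ would converge uniformly to $\dot U$ as $t\to0$. This is impossible. ∎

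**Proof of Corollary 3.** For endpoints in $\mathcal H_k$, Jin [J, Theorem 1.2] proved that for every $t$
$$d_2(\varphi_0,\varphi_1)^2=\int_XU_t(\cdot,t)^2\,\mu_{U(\cdot,t)}. \tag{8.2}$$

Straight segments show that $d_2(\varphi_0,\varphi_1)\le C\|\varphi_0-\varphi_1\|_\infty$. Every $\varphi_0\in\mathcal H_k^{1,1}$ is a uniform limit of elements of $\mathcal H_k$ that are bounded in $C^2$. For example, one can smooth the functions $(1-2/\beta)u(\cdot,-s_*)$ of Section 7. So $d_2$ extends to a pseudometric on $\mathcal H_k^{1,1}$.

By its definition, $U$ depends continuously on the endpoints in the uniform norm. By Theorem 1(c), the approximating geodesics converge in $C^1_{\rm loc}(X\times(0,1))$, and their spatial Hessians are bounded. Their measures $\mu$ therefore converge weakly. Thus (8.2) holds on $\mathcal H_k^{1,1}$ for $0<t<1$.

By Theorem 1(c), each $U(\cdot,t)$ lies in $\mathcal H_k^{1,1}$. The restriction of $U$ to a subinterval, affinely reparametrized, is the weak geodesic between its end values. Indeed, for any competitor $w$ on the subinterval and any $\epsilon>0$, the function $\max(U,w-\epsilon)$ extends by $U$ to a subgeodesic. Hence (8.2) gives
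$$d_2\big(U(\cdot,t),U(\cdot,t')\big)=|t-t'|\,d_2(\varphi_0,\varphi_1).$$

It remains to prove nondegeneracy. We use the following domination principle: if $\varphi,\psi\in\mathcal H_k^{1,1}$ and $\psi\le\varphi$ on $\operatorname{supp}\mu_\varphi$, then $\psi\le\varphi$ on $X$.

To see this, let $x_0$ be a maximum point of $(1-\theta)\psi-\varphi$. By Jensen's lemma [CIL, Lemma A.3], every neighborhood of $x_0$ contains a set of positive measure on which $A_\varphi\ge(1-\theta)A_\psi+\frac\theta2\mathbf 1$. So $x_0\in\operatorname{supp}\mu_\varphi$. Therefore $(1-\theta)\psi-\varphi\le\theta\sup|\psi|$ on $X$, and we let $\theta\to0$.

Now suppose that $d_2(\varphi_0,\varphi_1)=0$, and fix $t\in(0,1)$. By (8.2), $U_t(\cdot,t)=0$ on $\operatorname{supp}\mu_{U(\cdot,t)}$. For $t'$ near $t$, Theorem 1(c) gives
$$U(\cdot,t')\le U(\cdot,t)+C(t'-t)^2$$
on this support. By domination, the same inequality holds on all of $X$. Thus $U_t(\cdot,t)\equiv0$ for every $t\in(0,1)$, and so $\varphi_0=\varphi_1$. ∎
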